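\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sV}{\mathscr V}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A short proof of super-positivity for a family of modular L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld and Huang showed that $\gg K^2/\log K$ odd Hecke eigenforms for
$SL(2,\mathbb Z)$ of weight between $K$ and $2K$ have L-functions which are
zero-free in a triangle at the central point, and are therefore super-positive
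in the sense of Yun and Zhang. We give a short proof of this theorem. The zeros
are counted in a single sector, the twisted second moment is obtained from
diagonal terms alone, and the one numerical inequality required is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_k$ be the set of normalized Hecke cusp forms of even weight $k$ for
$SL(2,\mathbb Z)$. A form $f\in H_k$ has real Hecke eigenvalues $\lambda_f(n)$,
bounded in absolute value by the divisor function $\tau(n)$, and an L-function
\[
 L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}
 =\prod_p\big(1-\lambda_f(p)p^{-s}+p^{-2s}\big)^{-1},\qquad(\Re s>1).
\]
Up to a positive constant, the completed L-function $\Lambda(1/2+z,f)$ equals
\[
 \xi_f(z):=\gamma_k(z)L(1/2+z,f),\qquad
 \gamma_k(z):=(2\pi)^{-z}\,\frac{\Gamma(k/2+z)}{\Gamma(k/2)}.
\]
This function is entire of order $1$, is bounded in vertical strips, and
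satisfies $\xi_f(-z)=i^k\xi_f(z)$. The following notion is due to Yun and Zhang
\cite[Appendix B]{YZ}.

\begin{definition}[Super-positivity]\label{def:sp}
We call $L(s,f)$ \emph{super-positive} if, for every integer $j\ge0$,
\begin{enumerate}
\item $\Lambda^{(j)}(1/2,f)\ge0$;
\item $\Lambda^{(j)}(\sigma,f)>0$ for all $\sigma>1/2$;
\item $\Lambda^{(j)}(1/2,f)\ne0$ implies $\Lambda^{(j+2)}(1/2,f)\ne0$.
\end{enumerate}
\end{definition}

Yun and Zhang deduced this property from the Riemann hypothesis for $L(s,f)$.
The first unconditional infinite family was found by Goldfeld and Huang
\cite{GH1}, who later treated forms of weight $2$ and prime level by the same
method \cite{GH2}. A criterion for Dirichlet L-functions was recently given by
Sheth and Voo \cite{SV}. Our purpose is to give a simpler proof of the main
result of \cite{GH1}. Put
\[
 \cR:=\{\sigma+it:\ \sigma>1/2,\ |t|\le\sigma-1/2\},\qquad
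 \cH_-(K):=\bigcup_{\substack{K\le k\le2K\\ k\equiv2\,(4)}}H_k .
\]
The triangle considered in \cite{GH1} is the part of $\cR$ with $\sigma<1$.

\begin{theorem}\label{thm:criterion}
If $L(s,f)$ has no zero in $\cR$, then it is super-positive.
\end{theorem}

This criterion goes back to Stark and Zagier \cite{SZ}. The known argument is
recalled in \S\ref{sec:criterion}. The real work lies in the next statement.

\begin{theorem}\label{thm:main}
For large $K$, there are $\gg K^2/\log K$ forms $f\in\cH_-(K)$ for which
$L(s,f)$ has no zero in $\cR$.
\end{theorem}

These two theorems and the functional equation give the following.

\begin{theorem}\label{thm:sp}
For large $K$, there are $\gg K^2/\log K$ forms $f\in\cH_-(K)$ for which
$L(s,f)$ is super-positive and has no positive real zero other than $1/2$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:sp} contain \cite[Theorems 1.6 and 1.8]{GH1},
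and we also recover the harmonic proportion $0.27$ recorded in the proof given
there. The assertion about real zeros of even forms, which is stated in
\cite{GH1} with its proof omitted, is not considered here.
\end{remark}

\begin{remark}
As in \cite{GH1}, we follow the strategy of Selberg \cite{Sel} and
Conrey--Soundararajan \cite{CS}, and bound a weighted count of zeros by a
mollified second moment. The argument is shortened in three places.

(a) In \cite{GH1} the triangle is covered by about $\log\log K$ rectangles.
Fourteen of them need computer integration, and the last needs Hough's zero
density theorem \cite{Ho}. We use one sector. Its harmonic function grows only
quadratically, so crude bounds suffice away from the central point, and no density
theorem, convexity principle or first moment is required.

(b) In \cite{GH1} the restriction to odd forms produces off-diagonal main terms,
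which are extracted by Voronoi summation. We absorb the root number by
interchanging two shifts. Only diagonal terms then survive, and Kloosterman sums
are bounded trivially.

(c) The four main terms of the mollified moment are evaluated together, by
dominated convergence on fixed lines and one partial fraction identity. No
zero-free region for $\zeta(s)$ is used. The result is the one-line formula
\eqref{eq:V}. It has a log-convex majorant, so three values and a tail estimate
settle the numerics.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The mollifier is that of \cite{Ho,GH1} with a
different cutoff. The expansion \eqref{eq:Gseries} occurs in \cite[\S6]{GH1}, in
an argument credited to unpublished work of Conrey and Soundararajan. The kernel
in \eqref{eq:afe} comes from \cite[Lemma 3.2]{CS}. The cancellation in
lemma \ref{lem:orth} is well known; see \cite[Chapter 5]{Iw} and \cite[\S8]{ILS}.
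Double Mellin integrals of zeta quotients are a standard tool for mollified
moments \cite{Yo}. In particular, \cite[\S4]{GH2} obtains an analogue of
\eqref{eq:V} in the level aspect, without separating the signs, by moving such
integrals into the zero-free region of $\zeta(s)$. The use of a smooth cutoff to
avoid moving them is familiar from sieve theory \cite[Appendix D]{GT}.
\end{remark}

\section{Proof of theorem \ref{thm:criterion}}\label{sec:criterion}

Let $m$ be the order of $\xi_f$ at $0$. Then $z^{-m}\xi_f(z)$ is an entire
function of $z^2$ of order $1/2$. Hence it has infinitely many zeros, and
Hadamard's theorem gives
\[
 \xi_f(z)=Cz^m\prod_{\pm\rho}\big(1-z^2/\rho^2\big),
\]
with one factor for each pair of nonzero zeros. By the hypothesis and the
functional equation, $\Re\rho^2<0$ for every $\rho$. If $\rho^2$ is real, its
factor is $1+z^2/|\rho|^2$. The other factors occur in conjugate pairs, with product
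$1-2\Re(\rho^{-2})z^2+|\rho|^{-4}z^4$. These polynomials in $z^2$ have positive
coefficients, and $C>0$ because $\xi_f(z)>0$ for large real $z$. Therefore
$\xi_f(z)=\sum_{j\ge0}a_jz^{m+2j}$ with every $a_j>0$, which gives all three
parts of definition \ref{def:sp}. \qed

\section{Background material for the proof of theorem \ref{thm:main}}

\subsection*{Littlewood's lemma in a sector}
Throughout, $w=u+iv$. On the sector $\Sigma:=\{w:|v|\le u+1\}$ consider the
non-negative harmonic function
\[
 h(w):=\Re\,(w+1)^2=(u+1)^2-v^2 .
\]
It vanishes on $\partial\Sigma$. We parametrize the upper edge of $\Sigma$ by
$w(t):=t-1+it$, $t\ge0$.

\begin{lemma}\label{lem:sector}
Let $G$ be entire and real on $\mathbb R$. Suppose that $G(w)=1+O(e^{-cu})$ in
some right half-plane, with $c>0$. Then, counting zeros with multiplicity,
\[
 \sum_{\rho\in\Sigma,\ G(\rho)=0}h(\rho)
 =\frac2\pi\int_0^\infty t\log|G(w(t))|^2\,dt .
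\]
\end{lemma}

\begin{proof}
There are finitely many zeros in $\Sigma$. Apply Green's second identity to $h$
and $\log|G|$ on $\Sigma\cap\{|w+1|<T\}$, with discs of radius $r$ about the zeros
removed. As $r\to0$, an interior zero contributes $2\pi h(\rho)$, and a zero on
$\partial\Sigma$ contributes $O(r\log(1/r))$. On the large arc, $\log|G|$ and its
gradient are exponentially small in $T$. In the limit we get
\[
 2\pi\sum_\rho h(\rho)=\int_{\partial\Sigma}\log|G|\,|\nabla h|\,|dw| .
\]
On each edge $|\nabla h|\,|dw|=4t\,dt$, and the two edges contribute equally.
\end{proof}

\subsection*{The gamma factor}
Let $D:=\{\kappa\in\mathbb C:|\kappa-3K/2|<K\}$. For $K$ large, $\kappa\in D$,
and $z$ in a fixed vertical strip,
\begin{equation}\label{eq:gamma}
 |\gamma_\kappa(z)|=K^{\Re z}e^{O(|z|)},\qquad\text{and}\qquad
 \gamma_\kappa(z)=K^z\big(1+O(|z|)\big)\ \text{ if }|z|\le1 .
\end{equation}
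To see this, integrate $\Gamma'/\Gamma(s)=\log s+O(1)$ from $\kappa/2$ to
$\kappa/2+z$, first horizontally and then vertically.

\subsection*{The Petersson formula averaged over the weight}
The harmonic weight of $f\in H_k$ is
$\omega_f:=2\pi^2/\big((k-1)L(1,\sym^2f)\big)>0$. We quote two results about it.
The first is Petersson's formula \cite[Theorem 3.6]{Iw},
\begin{equation}\label{eq:petersson}
 \sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}
 +2\pi i^k\sum_{c\ge1}\frac{S(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{equation}
The second, needed only in the last step, is the bound $L(1,\sym^2f)\gg1/\log k$
of Hoffstein--Lockhart and Goldfeld--Hoffstein--Lieman \cite{HL}, that is,
\begin{equation}\label{eq:HL}
 \omega_f\ll(\log k)/k .
\end{equation}
We also use the elementary bounds
\begin{equation}\label{eq:trivial}
 |S(m,n;c)|\le c,\qquad |J_{k-1}(x)|\le (x/2)^{k-1}/(k-1)!\quad(x>0).
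\end{equation}
With \eqref{eq:petersson} they give $\sum_{f\in H_k}\omega_f=1+O(2^{-k})$.

Fix a smooth function $\Phi\ge0$, not identically zero, with compact support in
$(1,2)$. Define
\[
 \E[X_f]:=\frac1{\cA}\sum_{k\equiv2\,(4)}\Phi\Big(\frac{k-1}K\Big)
 \sum_{f\in H_k}\omega_fX_f,\qquad
 \langle X_f\rangle:=\frac1{2\cA}\sum_{k\text{ even}}\Phi\Big(\frac{k-1}K\Big)
 \sum_{f\in H_k}\omega_fX_f,
\]
where $\cA=\frac K4\int\Phi+O(1)$ is chosen so that $\E[1]=1$. For large $K$,
$\E$ is the expectation for a probability measure $\mathbb P$ on $\cH_-(K)$.
Moreover,
\begin{equation}\label{eq:sign}
 \E[X_f]=\langle(1-i^k)X_f\rangle,\qquad\langle1\rangle=1+O(1/K).
\end{equation}
From now on $B>0$ is arbitrarily large but fixed. Implied constants may depend on
$B$ and on the other fixed data.

\begin{lemma}\label{lem:orth}
Fix $0<\eta<1$. If $g$ is holomorphic in $D$ with $|g|\le1$, and
$mn\le K^{4-\eta}$, then
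\[
 \langle g(k)\lambda_f(m)\lambda_f(n)\rangle
 =\delta_{m,n}\langle g(k)\rangle+O(K^{-B}),
\]
uniformly in $g$, $m$ and $n$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:petersson}. By \eqref{eq:trivial} the terms with $c>K^2$ are
negligible. For the remaining terms it is enough to show that, for every fixed $r$,
\[
 \mathcal J:=\sum_{j\text{ odd}}\Psi(j/K)\,i^jJ_j(x)\ll T^{-r},
 \qquad(0<x\le4\pi K^2/T^2),
\]
where $T:=K^{\eta/4}$ and $\Psi(y):=\Phi(y)g(Ky+1)$.

Write $\Psi(y)=\int_{\mathbb R}\widehat\Psi(\theta)e^{iy\theta}d\theta$. By
Cauchy's estimates each derivative of $\Psi$ is $O(1)$, so $\widehat\Psi$ decays
rapidly, uniformly in $K$ and $g$. The Jacobi--Anger expansion
$\sum_{j\text{ odd}}i^jJ_j(x)e^{ij\theta}=i\sin(x\cos\theta)$, in which $j$ takes
both signs, gives
\[
 \mathcal J=i\int_{\mathbb R}\widehat\Psi(\theta)\,\phi(\theta)\,d\theta,\qquad
 \phi(\theta):=\sin\big(x\cos(\theta/K)\big).
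\]
For complex $|\theta|\le T$ we have $x\cos(\theta/K)=x+O(1)$, so that
$\phi(\theta)\ll1$. Hence the $j$th Taylor coefficient of $\phi$ at $0$ is
$O(T^{-j})$. Since also $|\phi|\le1$ on $\mathbb R$, the Taylor polynomial $P$ of
degree $r-1$ satisfies $\phi(\theta)-P(\theta)\ll(|\theta|/T)^r$ for all real
$\theta$. Finally $\int\widehat\Psi P=0$, because $\Psi$ vanishes near $0$. Thus
$\mathcal J\ll T^{-r}$.
\end{proof}

\section{The twisted second moment}

Put $\nu_{\alpha,\beta}(n):=\sum_{de=n}d^{-1/2-\alpha}e^{-1/2-\beta}$. In the
region of absolute convergence the Hecke relations give
\begin{equation}\label{eq:hecke}
 L(1/2+\alpha,f)L(1/2+\beta,f)
 =\zeta(1+\alpha+\beta)\sum_{m\ge1}\lambda_f(m)\nu_{\alpha,\beta}(m).
\end{equation}

\begin{theorem}\label{thm:twist}
Fix $0<\eta<1$. Let $N_f=\sum_{n\le K^{2-2\eta}}r(n)\lambda_f(n)$, where the
$r(n)$ are independent of $f$ and $k$, and $|r(n)|\le K^5$. Let $z=\delta+it$ with
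$|z|\le3$ and $\delta t\ne0$. Define
\[
 Z(\alpha,\beta):=\zeta(1+\alpha+\beta)\sum_nr(n)\nu_{\alpha,\beta}(n),\qquad
 Q(\alpha,\beta):=\Big\langle
 \frac{\gamma_k(\alpha)\gamma_k(\beta)}{\gamma_k(z)\gamma_k(\bar z)}
 \Big\rangle Z(\alpha,\beta).
\]
Then, uniformly in $z$ and the coefficients $r(n)$,
\[
 \E\big[|L(1/2+z,f)|^2N_f\big]
 =Q(z,\bar z)+Q(-z,-\bar z)-Q(z,-\bar z)-Q(-z,\bar z)+O(K^{-B}).
\]
\end{theorem}

\begin{proof}
Set
\[
 P_f(a,b):=\frac{\xi_f(a+b)\,\xi_f(a-b)}{\gamma_k(z)\gamma_k(\bar z)} .
\]
The functional equation shows that $P_f$ is even in $a$ and that
$P_f(b,a)=i^kP_f(a,b)$. Since $P_f(\delta,it)=|L(1/2+z,f)|^2$, it follows from
\eqref{eq:sign} that
\begin{equation}\label{eq:swap}
 \E\big[|L(1/2+z,f)|^2N_f\big]
 =\langle P_f(\delta,it)N_f\rangle-\langle P_f(it,\delta)N_f\rangle .
\end{equation}
The root number has now disappeared.

Let $(a,b)$ be $(\delta,it)$ or $(it,\delta)$, and let $A$ be a large constant.
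Moving the contour to $\Re s=-A$ and using evenness, we find
\begin{equation}\label{eq:afe}
 P_f(a,b)=\frac1{2\pi i}\int_{(A)}P_f(s,b)\,\frac{2s\,e^{s^2-a^2}}{s^2-a^2}\,ds .
\end{equation}
Expand $P_f(s,b)$ by \eqref{eq:hecke}, multiply by $N_f$, and average. By
\eqref{eq:gamma} the quotient of gamma factors is holomorphic for $k\in D$ and is
$\ll K^{2\Re s+6}e^{O(|s|)}$ there. The factor $e^{s^2}$ absorbs the growth in
$s$. The terms with $m>K^{2+\eta}$ therefore contribute
$\ll K^{2A-(2+\eta)A+O(1)}$, where the $O(1)$ is absolute. This is $O(K^{-B})$ if
$A$ is large enough. The other terms have $mn\le K^{4-\eta}$, and
lemma \ref{lem:orth} evaluates them with an arbitrary power saving. Hence
\[
 \langle P_f(a,b)N_f\rangle=\frac1{2\pi i}\int_{(A)}Q(s+b,s-b)\,
 \frac{2s\,e^{s^2-a^2}}{s^2-a^2}\,ds+O(K^{-B}).
\]
Now move this contour to $\Re s=-A$. The gamma factors have no poles in the strip
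when $K$ is large, and the factor $2s$ cancels the pole of $\zeta(1+2s)$. As
$\zeta$ has polynomial growth, the new integral is
$\ll K^{-2A+(2-2\eta)A+O(1)}\ll K^{-B}$. Since $Q$ is symmetric, the poles at
$s=\pm a$ give $Q(a+b,a-b)+Q(-a-b,-a+b)$. Inserting this in \eqref{eq:swap} proves
the theorem.
\end{proof}

\section{Mollification near the central point}

\subsection*{The mollifier}
Put $\ell:=\log K$ and $c_0:=1.001$. Fix a smooth function $\varphi$, supported in
$[\eta,1-\eta]$ for some $0<\eta<1/2$, such that
\[
 \int_0^1\varphi(x)\,dx=1,\qquad 0\le\varphi(x)\le2c_0x\quad(0\le x\le1).
\]
Such a function is obtained by cutting off $2x$ close to $0$ and $1$ and
renormalizing. Let $F(x):=\int_x^\infty\varphi(y)\,dy$ and
$\psi(s):=\int\varphi(x)e^{sx}dx$. Then $F=1$ on $[0,\eta]$, $F=0$ on
$[1-\eta,\infty)$, and $\psi$ decays rapidly on vertical lines. By Laplace inversion,
\begin{equation}\label{eq:inversion}
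 \varphi(x)=\frac1{2\pi i}\int_{(3)}\psi(s)e^{-sx}\,ds,\qquad
 F(x)=\frac1{2\pi i}\int_{(3)}\psi(s)e^{-sx}\,\frac{ds}s .
\end{equation}
Define the entire functions
\begin{align*}
 M_f(w)&:=\sum_{d\ge1}\mu(d)F\Big(\frac{\log d}\ell\Big)
 \prod_{p\mid d}\big(\lambda_f(p)p^{-1/2-w/\ell}-p^{-1-2w/\ell}\big),\\
 G_f(w)&:=L(1/2+w/\ell,f)\,M_f(w),
\end{align*}
and the mollified moment $\sV_K(w):=\E\big[|G_f(w)|^2\big]$.

Suppose that
\begin{equation}\label{eq:range}
 u\ge-1,\qquad uv\ne0,\qquad|w|\le3\ell .
\end{equation}
Only $d\le K^{1-\eta}$ occur in $M_f$. Thus, after expansion by the Hecke
relations, $N_f=|M_f(w)|^2$ satisfies the hypotheses of theorem \ref{thm:twist},
which we apply with $z=w/\ell$. For $\alpha=\pm w$ and $\beta=\pm\bar w$, with
independent signs, write $Z_{\alpha,\beta}$ for the resulting quantity
$Z(\alpha/\ell,\beta/\ell)$.

\subsection*{The four main terms}

\begin{lemma}\label{lem:Z}
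Uniformly in the range \eqref{eq:range},
\begin{equation}\label{eq:Zbound}
 Z_{\alpha,\beta}\ll\frac{(1+|w|)^8}{|\alpha+\beta|}.
\end{equation}
For fixed $w$ with $u\ge-1$ and $uv\ne0$,
\begin{equation}\label{eq:Zlimit}
 \lim_{K\to\infty}Z_{\alpha,\beta}=\psi(\alpha-w)\,\psi(\beta-\bar w)
 +\frac1{\alpha+\beta}\int_0^1\varphi(x)^2e^{-2ux}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Expand $|M_f(w)|^2$ as a sum over square-free $d_1,d_2$. In passing from $N_f$ to
the sum over $n$ in $Z_{\alpha,\beta}$, we replace $\lambda_f(p)$ by $Y_1+Y_2$, and
$\lambda_f(p)^2=1+\lambda_f(p^2)$ by $1+Y_1^2+Y_1Y_2+Y_2^2$, where
\[
 Y_1=p^{-1/2-\alpha/\ell},\qquad Y_2=p^{-1/2-\beta/\ell}.
\]
Now insert \eqref{eq:inversion} for both factors $F$. With
$\zeta_\ell(s):=\zeta(1+s/\ell)$ we obtain
\begin{equation}\label{eq:double}
 Z_{\alpha,\beta}=\frac{\zeta_\ell(\alpha+\beta)}{(2\pi i)^2}
 \int_{(3)}\int_{(3)}\Big(\prod_pE_p\Big)\psi(s_1)\psi(s_2)\,
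 \frac{ds_1\,ds_2}{s_1s_2},
\end{equation}
\begin{equation}\label{eq:Ep}
\begin{split}
 E_p={}&(1+U_1)(1+U_2)-\big(X_1(1+U_2)+X_2(1+U_1)\big)(Y_1+Y_2)\\
 &+X_1X_2\big(1+Y_1^2+Y_1Y_2+Y_2^2\big).
\end{split}
\end{equation}
Here $w_1=w$, $w_2=\bar w$, $q_j=w_j+s_j$, and
\[
 X_j=p^{-1/2-q_j/\ell},\qquad U_j=p^{-1-(q_j+w_j)/\ell}.
\]
Since $u\ge-1$ and $\Re s_j=3$, each of the seven monomials $U_1$, $U_2$,
$X_1X_2$, $X_iY_j$ has modulus at most $p^{-1-1/\ell}$. Every other non-constant
term of $E_p$ is a product of two of them. This gives the absolute convergence
needed for \eqref{eq:double}, and shows that
\begin{equation}\label{eq:quotient}
 \prod_pE_p=\Pi\cdot
 \frac{\zeta_\ell(q_1+w_1)\,\zeta_\ell(q_2+w_2)\,\zeta_\ell(q_1+q_2)}
 {\prod_{j=1,2}\zeta_\ell(q_j+\alpha)\,\zeta_\ell(q_j+\beta)},
\end{equation}
where $\Pi$ is an Euler product whose factors are uniformly $1+O(p^{-2})$. In
particular $\Pi\ll1$. If $w,s_1,s_2$ are fixed and $K\to\infty$, then $E_p$ and
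the $p$th factor of the zeta quotient both tend to $1-1/p$. Hence $\Pi\to1$.

All seven arguments in \eqref{eq:quotient} have real part at least $1$. For
$\Re s\ge1$ we have
\[
 \zeta_\ell(s)\ll\ell,\qquad 1/\zeta_\ell(s)\ll|s|^2/\ell .
\]
Indeed, $|\zeta_\ell(s)|^{\pm1}\le\zeta(1+1/\ell)\ll\ell$. This gives the first
bound, and also the second unless $|s|/\ell$ is small. In that case the pole of
$\zeta$ gives $1/\zeta_\ell(s)\ll|s|/\ell$. Also
$\zeta_\ell(\alpha+\beta)\ll\ell/|\alpha+\beta|$, since $|\alpha+\beta|\le6\ell$.
The powers of $\ell$ cancel, and we get
\[
 \zeta_\ell(\alpha+\beta)\prod_pE_p\ll
 \frac{(1+|w|)^8\,|s_1s_2|^4}{|\alpha+\beta|}.
\]
This proves \eqref{eq:Zbound}. It also allows us to let $K\to\infty$ under the
integral signs in \eqref{eq:double}.

For fixed $s\neq0$ we have $\zeta_\ell(s)\sim\ell/s$. Moreover
$s_1(q_1+w_1)=q_1^2-\alpha^2$ and $s_2(q_2+w_2)=q_2^2-\beta^2$, for all four
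choices of sign. Consequently
\begin{align*}
 \frac{\zeta_\ell(\alpha+\beta)}{s_1s_2}\prod_pE_p\ \longrightarrow\ &
 \frac{(q_1+\beta)(q_2+\alpha)}{(\alpha+\beta)(q_1+q_2)(q_1-\alpha)(q_2-\beta)}\\
 &=\frac1{(q_1-\alpha)(q_2-\beta)}+\frac1{(\alpha+\beta)(q_1+q_2)} .
\end{align*}
The numbers $q_1-\alpha$, $q_2-\beta$ and $q_1+q_2$ have positive real part.
Apply $1/q=\int_0^\infty e^{-qx}dx$ to each of them, and integrate over $s_1,s_2$
by the first formula in \eqref{eq:inversion}. The two fractions give the two terms
of \eqref{eq:Zlimit}.
\end{proof}

\subsection*{Conclusion}
Fix $w$ with $u\ge-1$ and $uv\ne0$. By \eqref{eq:gamma} and \eqref{eq:sign}, the
average of gamma factors which multiplies $Z_{\alpha,\beta}$ in
theorem \ref{thm:twist} tends to $e^{\alpha+\beta-2u}$. Adding the four terms and
using $\psi(0)=1$, we see that $\sV_K(w)\to\sV(w)$, where
\begin{equation}\label{eq:V}
 \sV(w):=\Big|1-\int_0^1\varphi(x)e^{-2w(1+x)}dx\Big|^2
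 +\Big(\frac{\sinh2u}u-\frac{\sin2v}v\Big)\int_0^1\varphi(x)^2e^{-2u(1+x)}dx .
\end{equation}
The next lemma contains all the numerical work.

\begin{lemma}\label{lem:numerics}
We have $\displaystyle\int_0^\infty t\log\sV(w(t))\,dt<3.86$.
\end{lemma}

\begin{proof}
For $y>0$ we have $-\sin y\le y/4$. This is clear outside $[\pi,4]$, and on that
interval $-\sin y\le y-\pi\le y/4$. Hence $-(\sin2v)/v\le1/2$. Put
\[
 W(u):=\Big(1+\int_0^12xe^{-2u(1+x)}dx\Big)^2
 +\Big(\frac{\sinh2u}u+\frac12\Big)\int_0^14x^2e^{-2u(1+x)}dx .
\]
Since $\varphi(x)\le2c_0x$, Bernoulli's inequality gives
\[
 \sV(w)\le1+c_0^2\big(W(u)-1\big)\le W(u)^{c_0^2}.
\]
As $3.85\,c_0^2<3.86$, it is enough to prove that
$\int_0^\infty t\log W(t-1)\,dt\le3.85$.

Direct integration gives
\begin{align*}
 W(-1)&=\Big(1+\frac{e^4+e^2}2\Big)^2+\Big(\sinh2+\frac12\Big)(e^4-e^2)
 <32^2+4.13\cdot48<e^{7.2},\\
 W(0)&=22/3<e^2,\\
 W(1)&=\Big(1+\frac{e^{-2}-3e^{-4}}2\Big)^2
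 +\Big(\sinh2+\frac12\Big)(e^{-2}-5e^{-4})<1.041^2+4.13\cdot0.044<e^{1/4}.
\end{align*}
For $u\ge2$, extend both integrals in $W$ to $(0,\infty)$. This yields
\[
 u^4\big(W(u)-1\big)\le\tfrac12+\big(u^2+\tfrac u2\big)e^{-2u}+\tfrac14e^{-4u}
 \le\tfrac12+5e^{-4}+\tfrac14e^{-8}<0.6,
\]
so that $\log W(u)\le0.6\,u^{-4}$ for $u\ge2$.

Because $(\sinh2u)/u=\int_{-1}^1e^{2uy}dy$, the function $W$ is the Laplace
transform of a positive measure. By H\"older's inequality $\log W$ is convex. So
on $[0,3]$ the function $\log W(t-1)$ lies below its piecewise linear interpolant
at $t=0,1,2,3$. When the interpolant is integrated against $t\,dt$, these four
nodes receive the weights $\frac16,1,2,\frac43$. Therefore
\[
 \int_0^\infty t\log W(t-1)\,dt\le\frac{7.2}6+2+\frac24+\frac43\cdot\frac{0.6}{16}
 +0.6\int_2^\infty\frac{u+1}{u^4}\,du=3.85 .\qedhere
\]
\end{proof}

\section{The mollified second moment away from the central point}

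To integrate along the whole edge of $\Sigma$ we need a bound that is uniform in
$K$. Any exponential rate of decay will do.

For square-free $d$, multiplying $L(s,f)$ by
$\prod_{p\mid d}(\lambda_f(p)p^{-s}-p^{-2s})$ subtracts $1$ from each Euler factor
with $p\mid d$. It therefore leaves exactly the terms $n$ divisible by $d$.
Hence, for $u>\ell/2$,
\begin{equation}\label{eq:Gseries}
 G_f(w)=\sum_{n\ge1}\frac{\lambda_f(n)c(n)}{n^{1/2+w/\ell}},\qquad
 c(n):=\sum_{d\mid n}\mu(d)F\Big(\frac{\log d}\ell\Big).
\end{equation}
Here $c(1)=1$, $c(n)=0$ for $1<n\le K^\eta$, and $|c(n)|\le\tau(n)$. In particular,
\begin{equation}\label{eq:far}
 |G_f(w)-1|\le\sum_{n>K^\eta}\frac{\tau(n)^2}{n^{3/2+u/(2\ell)}}\ll e^{-\eta u/2},
 \qquad(u\ge2\ell).
\end{equation}

\begin{lemma}\label{lem:uniform}
Uniformly for large $K$ we have
\[
 \sV_K(w(t))\ll\frac1t+\frac1{|t-1|}\quad(0<t<2,\ t\ne1),\qquad
 \sV_K(w(t))=1+O(e^{-\eta t/2})\quad(t\ge2).
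\]
\end{lemma}

\begin{proof}
Let $w=w(t)$, so that $u=t-1$ and $v=t$. By \eqref{eq:far} we may assume
$u\le2\ell$, and then \eqref{eq:range} holds. By \eqref{eq:gamma} and
\eqref{eq:Zbound}, the term of theorem \ref{thm:twist} containing
$Z_{\alpha,\beta}$ is
\[
 \ll e^{\Re(\alpha+\beta)-2u}\,(1+|w|)^8/|\alpha+\beta|,
 \qquad\alpha+\beta\in\{\pm2u,\pm2iv\}.
\]
This proves the first assertion. For $u\ge1$ it gives
\begin{equation}\label{eq:oneterm}
 \sV_K(w)=\langle1\rangle Z_{w,\bar w}+O\big(u^8e^{-2u}+K^{-1}\big).
\end{equation}

When $(\alpha,\beta)=(w,\bar w)$ we have $X_j=a_jY_j$ and $U_j=a_jY_j^2$, where
$a_j=p^{-s_j/\ell}$. Then \eqref{eq:Ep} reduces to
$E_p=1-(a_1+a_2-a_1a_2)\,p^{-1-2u/\ell}$. Multiplying out the product in
\eqref{eq:double} and using \eqref{eq:inversion}, we get
\[
 Z_{w,\bar w}=\zeta_\ell(2u)\sum_{d_1,d_2}
 \frac{\mu(d_1)\mu(d_2)F\big(\frac{\log d_1}\ell\big)F\big(\frac{\log d_2}\ell\big)}
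 {[d_1,d_2]^{1+2u/\ell}}
 =\sum_{n\ge1}\frac{c(n)^2}{n^{1+2u/\ell}}=:S(u).
\]
Now $S(1)\ll1$, by \eqref{eq:Zbound} at $w=1+2i$. Since $c(n)=0$ for
$1<n\le K^\eta$, it follows that
\[
 0\le S(u)-1\le e^{-2\eta(u-1)}S(1)\ll e^{-2\eta u},\qquad(u\ge1).
\]
Insert this in \eqref{eq:oneterm}, and use $\langle1\rangle=1+O(K^{-1})$ and
$K^{-1}\le e^{-u/2}$. The second assertion follows.
\end{proof}

\section{Proof of theorem \ref{thm:main}}

For $f\in\cH_-(K)$, let $n_f$ be the sum of $h(\rho)$ over the zeros
$\rho\in\Sigma$ of $G_f$. By \eqref{eq:far}, lemma \ref{lem:sector} applies to
$G_f$. Since the logarithm is concave,
\[
 \E[n_f]\le\frac2\pi\int_0^\infty t\log\sV_K(w(t))\,dt .
\]
The integrand tends to $t\log\sV(w(t))$ for $t\ne0,1$. By
lemma \ref{lem:uniform} it is bounded above by an integrable function independent
of $K$. Fatou's lemma and lemma \ref{lem:numerics} now show that, for large $K$,
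\begin{equation}\label{eq:mean}
 \E[n_f]\le\frac2\pi\cdot3.86 .
\end{equation}

All terms of $n_f$ are non-negative. Since $f$ is odd, $G_f(0)=0$, and this zero
contributes at least $h(0)=1$. Suppose that $L(s,f)$ also has a zero in $\cR$.
Write it as $1/2+\rho/\ell$, where $\rho=u+iv$ with $u>0$ and $|v|\le u$. There
are three cases.
\begin{itemize}
\item If $v\ne0$, then $\rho$ and $\bar\rho$ are zeros of $G_f$, and each
contributes $(u+1)^2-v^2\ge1$.
\item If $v=0$ and $u<1$, then $u$ and $-u$ are zeros of $G_f$ in $\Sigma$, by the
functional equation. Together they contribute $(1+u)^2+(1-u)^2\ge2$.
\item If $v=0$ and $u\ge1$, then $h(\rho)\ge4$.
\end{itemize}
In each case $n_f\ge3$. Thus \eqref{eq:mean} gives
\[
 \mathbb P\big(L(s,f)\text{ has a zero in }\cR\big)
 \le\frac{\E[n_f]-1}2\le\frac{3.86}\pi-\frac12<0.73 .
\]
If $\mathcal G$ denotes the set of $f\in\cH_-(K)$ for which $L(s,f)$ has no zero
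in $\cR$, we have shown that
\begin{equation}\label{eq:final}
 \sum_{f\in\mathcal G}\Phi\Big(\frac{k-1}K\Big)\omega_f\ \ge\ 0.27\,\cA\ \gg\ K .
\end{equation}
By \eqref{eq:HL} each summand is $\ll(\log K)/K$. Hence
$|\mathcal G|\gg K^2/\log K$. \qed

\begin{remark}
The logarithm can be removed by quoting a deeper result in place of \eqref{eq:HL}.
The moment estimates of Lau and Wu \cite[\S6]{LW} include the bound
$\sum_{f\in H_k}\omega_fL(1,\sym^2f)^{-1}\ll1$, that is,
$\sum_{f\in H_k}\omega_f^2\ll1/k$. Cauchy's inequality applied to \eqref{eq:final}
then gives $|\mathcal G|\gg K^2$. A positive proportion in the weight aspect was
anticipated in the introduction of \cite{GH2}.
\end{remark}

\end{document}
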